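\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand{\infw}[1]{\mathbf{#1}}
\newcommand{\interv}[2]{[#1\mathinner{{\ldotp}{\ldotp}}#2)}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\run}{\operatorname{run}}
\newcommand{\esc}{\operatorname{esc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\title[Arithmetic Subsequences and Abelian Periodicity]{Deciding Constant Arithmetic Subsequences and Abelian Periodicity for Substitutive Sequences}
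\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sequence that is not ultimately periodic may still be constant along an infinite arithmetic progression. It may also be abelian periodic, that is, split after some prefix into blocks that are anagrams of each other. Can these properties be decided from a substitution generating the sequence? We prove that the existence of a constant arithmetic subsequence is undecidable, already for fixed points of primitive substitutions. This settles a problem left open by Durand and Goyheneche. Abelian periodicity is undecidable for binary codings of such fixed points. In contrast, both properties are decidable for all automatic sequences, and abelian periodicity is decidable for all purely morphic sequences over any alphabet, which answers questions of Filimonova and Puzynina. The proofs rest on the expression of the Parikh vectors of prefixes in Dumont--Thomas numeration systems.
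\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\infw{x}$ be a sequence obtained by iterating a substitution, possibly followed by a coding. One can decide whether $\infw{x}$ is ultimately periodic, by a theorem of Durand~\cite{Durand} and Mitrofanov~\cite{Mitrofanov}. We study two weaker forms of periodicity. The first looks at a single progression: $\infw{x}$ has a \emph{constant arithmetic subsequence} if $\infw{x}[r+mn]$ does not depend on $n$, for some $r\ge0$ and $m\ge1$. The second forgets the order of the letters within a period: $\infw{x}$ is \emph{abelian periodic} if $\infw{x}=uv_1v_2\cdots$, where the nonempty words $v_i$ are anagrams of each other. (Section~\ref{sec:def} gives the remaining definitions.)

Durand and Goyheneche~\cite{DG} studied the first property for uniformly recurrent morphic sequences. They gave an algorithm when the difference $m$ is part of the input. For uniformly recurrent automatic sequences, they also described the set of all admissible differences. Their work leaves open whether the existence of \emph{some} admissible difference is decidable in general. For the second property, Filimonova and Puzynina~\cite{FP} recently characterized the abelian periodic fixed points of binary substitutions. Their criterion is algorithmic when the prefix $u$ is required to be empty. They ask whether it can be made algorithmic for arbitrary $u$, and what happens over larger alphabets.

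We settle both decision problems for the three usual classes of substitutive sequences, as shown in Table~\ref{tab:results}. Each entry also holds for the variant in which $r=0$, respectively $u$ is empty. The negative entries hold even when the substitution is primitive.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
Input & Constant arithmetic subsequence & Abelian periodicity\\
\hline
automatic & decidable (Thm.~\ref{thm:automatic}) & decidable (Thm.~\ref{thm:abelian})\\
purely morphic & undecidable (Thm.~\ref{thm:undec}) & decidable (Thm.~\ref{thm:abelian})\\
morphic & undecidable (Thm.~\ref{thm:undec}) & undecidable (Thm.~\ref{thm:undec-ab})
\end{tabular}
\medskip
\caption{The results of this paper.}
\label{tab:results}
\end{table}

Our starting point is the method of Couvreur, Delacourt, Ollinger, Popoli, Shallit and Stipulanti~\cite{CDOPSS}, which builds on the sequence automata of Carton et al.~\cite{CCDO}. In the Dumont--Thomas numeration system of a substitution, the Parikh vector of a prefix is a sum of linear recurrence sequences selected by the digits. Quantities derived from it become automatic as soon as they are bounded. In~\cite{CDOPSS}, boundedness comes from a Pisot or a balance hypothesis, and the aim is to compute generalized abelian complexities. We use this idea in two directions. For the positive results, boundedness is a consequence of abelian periodicity, and it can be tested. For the negative results, we design a numeration whose recurrence has a second expanding root. Each digit then acts at two places of a $2$-adic expansion, and these two places serve as the two ends of a queue. A related use of unequal scaling ratios appears in the undecidability results of Jolivet and Kari~\cite{JK} for self-affine sets.

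Section~\ref{sec:def} fixes the notation and states the tools we borrow. Section~\ref{sec:positive} contains the algorithms: for constant subsequences in Section~\ref{sec:constant}, for abelian periodicity in Section~\ref{sec:abelian}, and for its $\ell$-abelian version in Section~\ref{sec:generalized}. Section~\ref{sec:negative}, which is independent of Section~\ref{sec:positive}, contains the undecidability proofs. Section~\ref{sec:open} lists two questions.

\section{Definitions and Notations}
\label{sec:def}

\subsection{Words, substitutions, and periodicity}

Sequences are indexed by $\NN=\{0,1,\ldots\}$ and written in bold. We put $\infw{x}\interv{i}{j}=\infw{x}[i]\cdots\infw{x}[j-1]$. The \emph{Parikh vector} of a word $w\in A^*$ is the row vector $\psi(w)=(|w|_a)_{a\in A}$. Two words are \emph{abelian equivalent} if their Parikh vectors are equal. We write $\langle v\rangle$ for the sum of the coordinates of a vector $v$.

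A \emph{substitution} is a morphism $\tau\colon A^*\to A^*$, possibly erasing. Its \emph{incidence matrix} $M$ satisfies $\psi(\tau(w))=\psi(w)M$, and $\tau$ is \emph{primitive} if some power of $M$ is positive. If $\tau(a)=au$ and $|\tau^j(a)|\to\infty$, then $\tau^\omega(a)=au\tau(u)\tau^2(u)\cdots$ is a fixed point of $\tau$, called a \emph{purely morphic} sequence. Its images under \emph{codings} (letter-to-letter maps) are the \emph{morphic} sequences. They are \emph{$k$-automatic} when all the words $\tau(b)$, $b\in A$, have length $k\ge2$. Equivalently, they are computed by a deterministic finite automaton with output (DFAO) reading base-$k$ digits, in either direction~\cite{AS}. A sequence is given to an algorithm by $\tau$, $a$, and the coding.

The \emph{sliding-block code} $B_\ell(\infw{x})$ is the sequence whose $n$th letter is $\infw{x}\interv{n}{n+\ell}$. If $\infw{x}$ is a fixed point of a non-erasing substitution $\tau$, then $B_\ell(\infw{x})$ is a fixed point of a computable substitution $\tau_\ell$~\cite[Section~3]{BPR}, which is primitive when $\tau$ is~\cite[Section~5.4]{Queffelec}. Sliding-block codes of $k$-automatic sequences are effectively $k$-automatic.

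A \emph{progression} is a set $r+m\NN$ with $r\ge0$ and $m\ge1$. It is a \emph{residue class} if $r<m$. Every progression contains a residue class, namely $r+m(r+1)\NN$. We say that $\infw{x}$ is abelian periodic with \emph{preperiod} $r$ and \emph{period} $m$ if the words $\infw{x}\interv{r+im}{r+(i+1)m}$, $i\ge0$, are abelian equivalent. It is \emph{purely} abelian periodic if one can take $r=0$.

Let $P_\infw{x}(n)=\psi(\infw{x}\interv{0}{n})$. For a rational vector $f$ with $\langle f\rangle=1$, the \emph{discrepancy} of $\infw{x}$ is
\[
\Delta_f(n)=P_\infw{x}(n)-nf .
\]
It is bounded for at most one $f$. Its values have a common denominator, so it is bounded if and only if it takes finitely many values. The next lemma links our two problems.

\begin{lemma}
\label{lem:link}
A sequence is abelian periodic with preperiod $r$ and period $m$ if and only if, for some $f$, its discrepancy $\Delta_f$ is constant on $r+m\NN$. In this case $\Delta_f$ is bounded.
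\end{lemma}

\begin{proof}
The equality $\Delta_f(n+m)=\Delta_f(n)$ says that $\infw{x}\interv{n}{n+m}$ has Parikh vector $mf$. The increments of $\Delta_f$ are bounded, so $\Delta_f$ is bounded if it is constant on a progression.
\end{proof}

\subsection{Parikh vectors of prefixes and rational series}

Let $\infw{y}=\tau^\omega(a)$. A position $n<|\tau^j(a)|$ determines letters $a_j=a,a_{j-1},\ldots,a_0$ and words $p_{j-1},\ldots,p_0$ such that $p_ia_i$ is a prefix of $\tau(a_{i+1})$ and $\infw{y}\interv{0}{n}=\tau^{j-1}(p_{j-1})\cdots\tau(p_1)p_0$. The word of digits $|p_{j-1}|\cdots|p_0|$ is a \emph{Dumont--Thomas representation} of $n$~\cite{DT}. When $\tau$ has constant length $k$, it is a base-$k$ representation. We have
\begin{equation}
\label{eq:prefix}
P_\infw{y}(n)=\sum_{i<j}\psi(p_i)M^i .
\end{equation}

A function on words of digits is a \emph{rational series} if it has the form $w\mapsto\alpha\,\theta(w)\,\beta$, where $\alpha$ and $\beta$ are rational vectors and $\theta$ is a morphism into a monoid of rational matrices. The triple $(\alpha,\theta,\beta)$ is a \emph{linear representation}. Formula~\eqref{eq:prefix} gives the following statement.

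\begin{proposition}[\cite{CCDO}, {\cite[Section~4]{CDOPSS}}]
\label{pro:series}
View each coordinate of $P_\infw{y}(n)$ as a function of the Dumont--Thomas representation of $n$, with value $0$ on invalid words. This function is a rational series, and a linear representation of it can be computed.
\end{proposition}

The second part of the next result is known as the semigroup trick.

\begin{theorem}[Jacob~\cite{Jacob}, Mandel and Simon~\cite{MS}; see {\cite[Chapter~9]{BR}}]
\label{thm:finite}
Given a linear representation of a rational series, one can decide whether the series takes finitely many values. If it does, one can construct a DFAO computing it.
\end{theorem}

\section{The case of automatic and purely morphic sequences}
\label{sec:positive}

We first look for constant arithmetic subsequences of an automatic sequence, with no recurrence assumption. We then show that the discrepancy of a purely morphic sequence, when bounded, is automatic in an integer base.

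\subsection{Constant subsequences of automatic sequences}
\label{sec:constant}

Let $S\subseteq\NN$ be a $k$-automatic set. In this subsection words are read least significant digit first, and $[w]=\sum_i w_ik^i$. Fix a deterministic automaton, with initial state $q_0$ and all states reachable, that accepts exactly the words $w$ with $[w]\in S$. If $u$ leads from $q_0$ to $q$, the words accepted from $q$ are exactly the representations of the elements of
\[
S_q=\{n\mid [u]+k^{|u|}n\in S\}.
\]

Call a state $p$ \emph{branching} if two distinct words $u_p,v_p$ of the same length label loops at $p$. These states, and such words, can be computed. Let $D$ be the largest divisor coprime to $k$ of $\prod_p\bigl|[u_p]-[v_p]\bigr|$, the product being over the branching states. Let $S_q^+$ be the set of values of the words accepted from $q$ along a run that visits a branching state. Let $S_q^-$ be the set of values of the other words accepted from $q$. This is the familiar distinction between exponential and polynomial growth in regular languages~\cite{SYZS}.

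\begin{lemma}
\label{lem:branching}
Let $n\in S_q^+$ and let $t'$ be coprime to $k$. Then $S_q$ meets every residue class modulo $t'$ that is congruent to $n$ modulo $\gcd(D,t')$.
\end{lemma}

\begin{proof}
Write $n=[w'w'']$, where $w'$ leads from $q$ to a branching state $p$, and put $u=u_p$ and $v=v_p$. Choose $o\ge1$ with $k^{o|u|}\equiv1\pmod{t'}$. The word $w'(u^o)^{t'}w''$ is accepted from $q$. Its value is congruent to $n$ modulo $t'$, because the $t'$ inserted blocks contribute equally and the shift of $w''$ has no effect. Now replace the first $u$ by $v$ in $j$ of these blocks, where $0\le j<t'$. The word remains accepted, and its value changes by $jk^{|w'|}([v]-[u])$ modulo $t'$. These changes run over all multiples of $\gcd([v]-[u],t')$, which divides $\gcd(D,t')$.
\end{proof}

\begin{lemma}
\label{lem:sparse}
One can compute a power $K>1$ of $k$ and, for each $q$, a finite list of integer tuples $(b_0,\ldots,b_h)$, such that $S_q^-$ consists of the numbers $n$ given by
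\begin{equation}
\label{eq:sparse}
(K-1)n=\sum_{i=0}^h b_iK^{e_i},\qquad 0=e_0\le e_1\le\cdots\le e_h,
\end{equation}
where $(b_0,\ldots,b_h)$ runs through the list and the integers $e_i$ are otherwise arbitrary.
\end{lemma}

\begin{proof}
A strongly connected component without branching states is a single cycle or a single state without loops. So the words defining $S_q^-$ form a computable finite union of sets $w_0u_1^*w_1\cdots u_h^*w_h$. After splitting these sets according to residues of the exponents, we may assume that all the $u_i$, for all $q$, have the same length $l\ge1$. Put $K=k^l$. Summing geometric series in $[w_0u_1^{n_1}w_1\cdots u_h^{n_h}w_h]$ gives~\eqref{eq:sparse} with $e_i=n_1+\cdots+n_i$.
\end{proof}

\begin{proposition}
\label{pro:modulus}
One can compute an integer $t$ coprime to $k$ such that, for every state $q$ and every $t'$ coprime to $k$, the following hold.
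\begin{enumerate}
\item If $S_q$ meets all residue classes modulo $t$, then it meets all residue classes modulo $t'$.
\item If $S_q$ meets $t\NN$, then it meets $t'\NN$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $t=K^N-1$, where $N$ is such that $D$ divides $t$, and so large that
\begin{equation}
\label{eq:large}
\sum_{(b_0,\ldots,b_h)}(K-1)N^h<\frac tD
\qquad\text{and}\qquad
K^{N-N/(h+1)}\sum_{i=0}^h|b_i|<t .
\end{equation}
Here the first sum is over all the tuples of Lemma~\ref{lem:sparse}, and the second inequality is required for each tuple.

(1) For a fixed tuple, the right-hand side of~\eqref{eq:sparse} takes at most $N^h$ values modulo $t$, so $n$ takes at most $(K-1)N^h$ values modulo $t$. Hence $S_q^-$ meets fewer than $t/D$ classes modulo $t$. Each class modulo $D$ consists of $t/D$ classes modulo $t$, all of which meet $S_q$. Therefore $S_q^+$ meets every class modulo $D$, and Lemma~\ref{lem:branching} applies.

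(2) Let $n\in S_q$ be a multiple of $t$. If $n\in S_q^+$, then Lemma~\ref{lem:branching} applies because $D$ divides $n$. Otherwise $n$ has the form~\eqref{eq:sparse}, and $\sum_ib_iK^{e_i}\equiv0\pmod t$. The $h+1$ residues $e_i\bmod N$ leave a cyclic gap of length at least $N/(h+1)$. Multiplying the congruence by a suitable power of $K$ and reducing the exponents modulo $N$, we get
\[
\sum_ib_iK^{e'_i}\equiv0\pmod t,\qquad 0\le e'_i\le N-\frac N{h+1}.
\]
By~\eqref{eq:large}, this sum is equal to $0$. Let $o$ be the order of $K$ modulo $(K-1)t'$, and choose $0=e''_0\le\cdots\le e''_h$ with $e''_i\equiv e'_i-e'_0\pmod o$. These exponents define an element $n''$ of $S_q^-$ such that $(K-1)t'$ divides $(K-1)n''$.
\end{proof}

Proposition~\ref{pro:modulus} handles the part of the difference that is coprime to $k$. The states of the automaton handle the other part.

\begin{theorem}
\label{thm:automatic}
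Given an automatic sequence $\infw{x}$, one can compute $m_0\ge1$ such that the following hold.
\begin{enumerate}
\item If $\infw{x}$ has a constant arithmetic subsequence, then it is constant on a residue class modulo $m_0$.
\item If $\infw{x}$ is constant on $m\NN$ for some $m\ge1$, then it is constant on $m_0\NN$.
\end{enumerate}
In particular, both properties are decidable.
\end{theorem}

\begin{proof}
It suffices to treat each set $S=\{n\mid\infw{x}[n]\ne c\}$, where $c$ is a letter, and to multiply the resulting moduli. Let the automaton of $S$ have $s$ states, and put $m_0=k^st$.

Suppose that $S$ misses a progression. Then it misses a residue class modulo $k^et'$, for some $e$ and some $t'$ coprime to $k$. The $e$ low digits of this class lead to a state $q$ such that $S_q$ misses a class modulo $t'$. By Proposition~\ref{pro:modulus}, $S_q$ misses a class modulo $t$. Some word $u$ with $|u|<s$ also leads to $q$. So $S$ misses a class modulo $k^{|u|}t$, and hence a class modulo $m_0$.

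If $S$ misses $m\NN$, the same argument applies with all classes equal to the class of $0$. Indeed, the state reached by $0^e$ is also reached by some $0^{e'}$ with $e'<s$.

Finally, whether $S$ meets a given residue class is an emptiness problem for a finite automaton.
\end{proof}

\subsection{Abelian periodicity}
\label{sec:abelian}

The first step works for every morphic sequence.

\begin{lemma}
\label{lem:bounded}
Given a morphic sequence $\infw{x}$, which is a coding of $\tau^\omega(a)$, one can decide whether $\Delta_f$ is bounded for some $f$. If so, one can compute $f$ and a DFAO computing $\Delta_f$ in the Dumont--Thomas numeration system of $\tau$.
\end{lemma}

\begin{proof}
Let $d$ be the size of the alphabet of $\tau$, and let $e$ be the least common multiple of the orders of the roots of unity of degree at most $d$. The integers $n_j=|\tau^j(a)|$ are strictly increasing. Suppose that $\Delta_f$ is bounded. The vector $\Delta_f(n_j)$ is a linear function of $\psi(a)M^j$, so it satisfies a monic linear recurrence of order $d$. It takes finitely many values, so it is ultimately periodic in $j$. Its minimal polynomial thus has degree at most $d$ and divides some $X^i(X^{i'}-1)$ with $i'\ge1$. Hence it divides $X^d(X^e-1)$. This gives $\Delta_f(n_{d+e})=\Delta_f(n_d)$, that is,
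\[
f=\frac{P_\infw{x}(n_{d+e})-P_\infw{x}(n_d)}{n_{d+e}-n_d}.
\]
So there is only one candidate for $f$, and it is computable. For this $f$, the coordinates of $\Delta_f(n)$ are linear combinations of those of $P_{\tau^\omega(a)}(n)$. We conclude by Proposition~\ref{pro:series} and Theorem~\ref{thm:finite}.
\end{proof}

When there is no coding, the numeration system can be replaced by an integer base. The proof extends an argument known for Parikh-collinear substitutions; see~\cite{RSW}, and also~\cite{ADQ}.

\begin{lemma}
\label{lem:base}
Let $\infw{x}=\tau^\omega(a)$ be purely morphic, with $\Delta=\Delta_f$ bounded. Then one can compute an integer $k\ge2$ and a base-$k$ DFAO computing $\Delta$.
\end{lemma}

\begin{proof}
Put $L(n)=|\tau(\infw{x}\interv{0}{n})|$. The identity $P_\infw{x}(L(n))=P_\infw{x}(n)M$ reads
\[
L(n)f+\Delta(L(n))=nfM+\Delta(n)M .
\]
Let $\lambda=\langle fM\rangle$. Summing the coordinates gives the first formula in~\eqref{eq:step} below. Dividing the identity by $n$ and letting $n\to\infty$ then gives $fM=\lambda f$, and the second formula follows:
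\begin{equation}
\label{eq:step}
L(n)=\lambda n+\langle\Delta(n)M\rangle,\qquad
\Delta(L(n))=\Delta(n)M-\langle\Delta(n)M\rangle f .
\end{equation}
As a rational eigenvalue of an integer matrix, $\lambda$ is an integer. We have $\lambda\ge1$ because $L(|\tau^j(a)|)>|\tau^j(a)|$ for all $j$. By Lemma~\ref{lem:bounded}, we can compute $C$ such that $|L(n)-\lambda n|\le C$ for all $n$.

Suppose that $\lambda=1$, and write $\tau(a)=au$. Then $|\tau^j(u)|\le C$ for all $j$, so the sequence of words $\tau^j(u)$ is ultimately periodic. Hence $\infw{x}$ is ultimately periodic, with computable preperiod and period. Being bounded, $\Delta$ has the same preperiod and period, and we can take $k=2$.

Suppose now that $k=\lambda\ge2$, and put $R=C+k$. Give $\Delta$ a blank value at negative arguments, and let $W(n)=(\Delta(n-R),\ldots,\Delta(n+R))$. We claim that $W(n)$ effectively determines $W(kn+i)$ for $0\le i<k$. Let $n^-=\max(0,n-R)$. The increments of $\Delta$ determine the word $\infw{x}\interv{n^-}{n+R}$, whose image under $\tau$ is $\infw{x}\interv{L(n^-)}{L(n+R)}$. By~\eqref{eq:step}, $W(n)$ also determines $L(n^-)-kn$ and $\Delta(L(n^-))$. So it determines $\Delta(kn+j)$ for all $j$ with $L(n^-)\le kn+j\le L(n+R)$. Now $L(n+R)\ge kn+kR-C\ge kn+k+R$. If $n\ge R$, then $L(n^-)\le kn-kR+C\le kn-R$. If $n<R$, then $L(n^-)=0$ and the blanks in $W(n)$ reveal $n$. This proves the claim.

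Thus $W$ is a fixed point of a computable substitution of constant length $k$, and $\Delta$ is a coding of $W$.
\end{proof}

We can now state the algorithm and the criterion behind it.

\begin{theorem}
\label{thm:abelian}
Given a purely morphic or an automatic sequence $\infw{x}$ over any alphabet, one can decide whether $\infw{x}$ is abelian periodic, and whether it is purely abelian periodic. More precisely, $\infw{x}$ is abelian periodic if and only if it has a bounded discrepancy $\Delta$, which is then automatic, and $\Delta$ is constant on a residue class modulo the integer $m_0$ given for $\Delta$ by Theorem~\ref{thm:automatic}. It is purely abelian periodic if and only if the class of $0$ has this property.
\end{theorem}

\begin{proof}
Test for a bounded discrepancy with Lemma~\ref{lem:bounded}. If there is none, $\infw{x}$ is not abelian periodic, by Lemma~\ref{lem:link}. Otherwise we obtain a DFAO for $\Delta$ in an integer base, from Lemma~\ref{lem:bounded} if $\infw{x}$ is automatic and from Lemma~\ref{lem:base} if it is purely morphic. Apply Theorem~\ref{thm:automatic} and Lemma~\ref{lem:link}.
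\end{proof}

In particular, an abelian periodic fixed point has a preperiod and a period that are bounded by a computable function of the substitution. This supplies the effectivity asked for in~\cite{FP}, over every alphabet.

\subsection{Application to generalized abelian periodicity}
\label{sec:generalized}

Two words are \emph{$\ell$-abelian equivalent} if each word of length at most $\ell$ occurs equally often in both. This relation is compatible with concatenation. Words of equal length at least $\ell$ are $\ell$-abelian equivalent if and only if they contain each word of length $\ell$ equally often and share their prefix of length $\ell-1$. They then also share their suffix of length $\ell-1$~\cite{KSZ}. Using this equivalence between the blocks defines \emph{$\ell$-abelian periodicity}. As in~\cite{CDOPSS}, we reduce to the case $\ell=1$ with a sliding-block code.

\begin{corollary}
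Given $\ell\ge2$ and a purely morphic sequence $\infw{x}$ generated by a non-erasing substitution, one can decide whether $\infw{x}$ is $\ell$-abelian periodic.
\end{corollary}

\begin{proof}
The sequence $\infw{z}=B_\ell(\infw{x})$ is purely morphic. By grouping and discarding blocks, we see that $\infw{x}$ is $\ell$-abelian periodic if and only if there are $r,m\ge\ell$ with two properties: $\infw{z}$ is abelian periodic with preperiod $r$ and period $m$, and the word $\infw{x}\interv{n-\ell+1}{n+\ell-1}$ is the same for all $n\in r+m\NN$. Indeed, this word accounts for the factors of length $\ell$ that cross the cut at $n$. It carries the same information as $\infw{z}\interv{n-\ell+1}{n}$. So the two properties say that $\infw{z}$ has a bounded discrepancy $\Delta$ and that $(\Delta(n-\ell+1),\ldots,\Delta(n))$ is constant on $r+m\NN$. Apply Lemmas~\ref{lem:bounded} and~\ref{lem:base} to $\infw{z}$, and then Theorem~\ref{thm:automatic} to $B_\ell(\Delta)$.
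\end{proof}

\section{The case of primitive substitutions}
\label{sec:negative}

We now use formula~\eqref{eq:prefix} to simulate a computation. We construct a sequence whose $n$th block starts at a position of the form
\[
F(n)=\sum_i\bigl(4d_i\Lambda^i-g(d_i)B^i\bigr),\qquad \Lambda=B^\kappa,
\]
where the $d_i$ are the base-$\Lambda$ digits of $n$. In base $B$, the digit $d_i$ writes a word at the places $\kappa i,\ldots,\kappa i+\kappa-1$ and subtracts a symbol at the place $i$. For $F(n)$ to be divisible by a high power of $B$, each subtracted symbol must cancel the one written there earlier. This is the behavior of a queue. A well-chosen nonzero residue class could make one copy of the computation read a wrong symbol unnoticed. We therefore run two copies, scaled differently, and no class deceives both.

\subsection{Queue machines}

A \emph{queue machine} has finitely many states, among them a start state and a halting state, a finite alphabet $\Gamma$, and an initial queue content in $\Gamma^*$. At each step it removes the first letter of the queue. Depending on this letter and on the state, it appends a word to the queue and changes state. It \emph{halts} if it reaches the halting state. This property is undecidable, since a Turing machine can be simulated by rotating its tape through the queue. The tag systems of~\cite{CM} are a special case.

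We need a normal form in which every step writes a word of the same length, and this word records the letter just read.

\begin{lemma}
\label{lem:normal}
From a queue machine one can compute a power of two $b\ge4$, an integer $\kappa\ge b+2$, a finite set $Q$ with two distinct elements $q_0,q_H$, and maps $\nxt\colon Q\times\Sigma\to Q$ and $\out\colon Q\times\Sigma\to\Sigma^\kappa$, where $\Sigma=\{0,\ldots,b-1\}$, with the following properties.
\begin{enumerate}
\item The word $\out(q,a)$ begins with $00\,1^{a+1}0^{b-1-a}$.
\item The equations
\[
c_0c_1c_2\cdots=\out(q_0,c_0)\out(q_1,c_1)\cdots,\qquad q_{j+1}=\nxt(q_j,c_j)
\]
have a unique solution. It satisfies $c_0=0$, and the machine halts if and only if $q_j=q_H$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $b$ so that $\Gamma$ can be identified with a subset of $\Sigma\setminus\{0,1\}$. Let $Q$ consist of the states of the machine, with halting state $q_H$, and of a new state $q_0$. Each word $\out(q,a)$ is the prefix required in (1), followed by a \emph{payload}, followed by zeros up to a common length $\kappa$. In state $q_0$, the payload is the initial queue content and the next state is the start state. For $q\notin\{q_0,q_H\}$ and $a\in\Gamma$, the payload and the next state are those of the machine. In all other cases the payload is empty and the state is unchanged.

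Property (1) forces $c_0=0$. For $j\ge1$, the letter $c_j$ is written at step $\lfloor j/\kappa\rfloor<j$, so the solution exists and is unique. The letters of $\Gamma$ in $c_0c_1\cdots$ are the letters that enter the queue, in their order of entry. All other letters leave the state unchanged after the first step. So the states $q_j$ follow the run of the machine.
\end{proof}

For the rest of the section we fix these data and the solution $(q_j,c_j)_{j\ge0}$.

\subsection{A numeration with two expanding roots}

Put $B=b^2$ and $\Lambda=B^\kappa$. For $w=w_0\cdots w_{\kappa-1}\in\Sigma^\kappa$, let $[w]_B=\sum_iw_iB^i$. We single out some base-$\Lambda$ digits, called \emph{special}, and we attach to each of them a value $g$ in $\{0,\ldots,B-1\}$:
\begin{align*}
\run(\mu,q,a)&=\tfrac14\,\mu\,[\out(q,a)]_B, & g&=\mu a &&(\mu\in\{1,b\},\ q\in Q,\ a\in\Sigma),\\
\esc(\gamma)&=\tfrac14\,\gamma B^3, & g&=\gamma\bmod B &&(0\le\gamma\le B).
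\end{align*}

These values are consistent. The base-$B$ digits of $4\run(\mu,q,a)$ are the letters of $\out(q,a)$ multiplied by $\mu$. Its digit at place $2$ is $\mu$, whereas that of $4\esc(\gamma)$ is $0$. By Lemma~\ref{lem:normal}(1), the number $\run(\mu,q,a)$ determines $\mu$ and $a$. Note also that $\esc(0)=0$ and $g(0)=0$.

All special digits are multiples of $B^2/4\ge B$ and are smaller than $\Lambda/4$. We can therefore compute an extension $g\colon\{0,\ldots,\Lambda-B\}\to\ZZ$ with
\[
|g(d+1)-g(d)|\le1\qquad\text{and}\qquad g(\Lambda-B)=0 .
\]
Define $s\colon\NN\to\{-1,0,1\}$ by
\[
s(\Lambda n+d)=
\begin{cases}
g(d+1)-g(d)&\text{if }0\le d<\Lambda-B,\\
s(n)&\text{if }\Lambda-B\le d<\Lambda,
\end{cases}
\]
and put $G(n)=\sum_{i<n}s(i)$ and $F(n)=4n-G(n)$.

\begin{lemma}
\label{lem:F}
If $n=\sum_{i\le j}d_i\Lambda^i+\Lambda^{j+1}n'$, where $d_0,\ldots,d_j$ are special, then
\[
F(n)=\sum_{i\le j}\bigl(4d_i\Lambda^i-g(d_i)B^i\bigr)+4\Lambda^{j+1}n'-B^{j+1}G(n').
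\]
\end{lemma}

\begin{proof}
The sum of $s(\Lambda n+d)$ over $0\le d<\Lambda$ is $Bs(n)$. Hence $G(\Lambda n+d)=BG(n)+g(d)$ for $0\le d\le\Lambda-B$. Apply this identity $j+1$ times.
\end{proof}

\begin{lemma}
\label{lem:queue}
Let $\mu\in\{1,b\}$ and $j\ge0$. Suppose that the low base-$\Lambda$ digits $d_0,d_1,\ldots$ of $n$ satisfy $d_i=\run(\mu,q_i,c_i)$ for $i<j$, and that $d_j$ is special. Then
\[
F(n)\equiv\bigl(\mu c_j-g(d_j)\bigr)B^j\pmod{B^{j+1}}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal}(2),
\[
\sum_{i<j}\bigl(4d_i\Lambda^i-g(d_i)B^i\bigr)=\mu\sum_{i<\kappa j}c_iB^i-\mu\sum_{i<j}c_iB^i\equiv\mu c_jB^j\pmod{B^{j+1}}.
\]
For $j\ge1$ this uses $\kappa j>j$, and for $j=0$ it uses $c_0=0$. Since $B$ divides $4d_j$, the term $4d_j\Lambda^j$ vanishes modulo $B^{j+1}$. Now use Lemma~\ref{lem:F}.
\end{proof}

\subsection{The reduction}

For $\mu\in\{1,b\}$ and $q\in Q$, we define a set $R_{\mu,q}\subseteq\NN$. Put $R_{\mu,q_H}=\emptyset$. For $q\ne q_H$ and $0\le d<\Lambda$, the number $\Lambda n+d$ belongs to $R_{\mu,q}$ if and only if one of the following holds:
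\begin{itemize}
\item[(E)] $d=\esc(\gamma)$ for some $\gamma\in\{0,\ldots,B-1\}\setminus\mu\Sigma$;
\item[(R)] $d=\run(\mu,q,a)$ and $n\in R_{\mu,\nxt(q,a)}$ for some $a\in\Sigma$.
\end{itemize}
Neither case allows $d=0$, so the recursion is well founded. Let $R=R_{1,q_0}\cup R_{b,q_0}$.

\begin{lemma}
\label{lem:halts}
If $q_J=q_H$, then $F(R)$ contains no multiple of $B^J$.
\end{lemma}

\begin{proof}
Suppose that $n\in R_{\mu,q_0}$ and that $B^J$ divides $F(n)$. Let $d_0,d_1,\ldots$ be the digits of $n$. We show by induction on $j\le J$ that $d_i=\run(\mu,q_i,c_i)$ for $i<j$ and that $\lfloor n/\Lambda^j\rfloor\in R_{\mu,q_j}$. This is clear for $j=0$.

Assume it for some $j<J$. Then $d_j$ satisfies (E) or (R) with $q=q_j$, so it is special. Lemma~\ref{lem:queue} gives $g(d_j)\equiv\mu c_j\pmod B$, and hence $g(d_j)=\mu c_j$. This excludes (E). So (R) holds, and it holds with $a=c_j$. This completes the induction.

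For $j=J$ we obtain an element of $R_{\mu,q_H}=\emptyset$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:runs}
If the machine does not halt, then $F(R)$ meets every progression.
\end{lemma}

\begin{proof}
Consider $r+m\NN$, and put $z=r+m\ge1$. Since $B$ is a power of two, we can choose $e$ and an odd $t$ such that $m$ divides $B^et$ and $B^e>z$. It suffices to find $n\in R$ with $F(n)\equiv z\pmod{B^et}$, since then $F(n)\ge z$. We choose the digits $d_i$ of $n$, all special, in three stages.

\emph{Stage 1: entering $R$.} Let $z_j\ne0$ be the lowest nonzero base-$B$ digit of $z$, at place $j<e$. We claim that for some $\mu\in\{1,b\}$ the residue $\gamma=(\mu c_j-z_j)\bmod B$ is not in $\mu\Sigma$. Otherwise there are $a,a'\in\Sigma$ with
\[
z_j\equiv c_j-a\equiv b(c_j-a')\pmod B .
\]
Reducing modulo $b$ gives $a=c_j$, so $z_j\equiv0\pmod B$, which is false. With this $\mu$, put $d_i=\run(\mu,q_i,c_i)$ for $i<j$, and $d_j=\esc(\gamma)$. None of $q_0,\ldots,q_j$ is $q_H$. So every $n$ with these low digits belongs to $R_{\mu,q_0}$. By Lemma~\ref{lem:queue}, it satisfies $F(n)\equiv z\pmod{B^{j+1}}$.

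\emph{Stage 2: the modulus $B^e$.} For $i=j+1,\ldots,e-1$ in turn, take $d_i=\esc(\gamma_i)$ with $0\le\gamma_i<B$. By Lemma~\ref{lem:F}, this digit contributes $-\gamma_iB^i$ to $F(n)$ modulo $B^{i+1}$. We choose $\gamma_i$ so that $F(n)\equiv z\pmod{B^{i+1}}$.

\emph{Stage 3: the modulus $t$.} For $i\ge e$, take $d_i\in\{0,\esc(B)\}$. The digit $0$ contributes nothing to $F(n)$. The digit $\esc(B)$ contributes $B^4\Lambda^i$, a multiple of $B^e$. For infinitely many $i$, this contribution is congruent to $B^4$ modulo $t$, and $B^4$ is invertible modulo $t$. Placing $\esc(B)$ at a suitable finite number of these indices gives $F(n)\equiv z\pmod t$.
\end{proof}

It remains to realize $F(R)$ by a substitution. Let $\infw{x}\in\{0,1\}^\NN$ be the characteristic sequence of $F(R)$. Since $F(n+1)-F(n)=4-s(n)\ge3$, two occurrences of $1$ in $\infw{x}$ are at distance at least $3$. Also $\infw{x}[0]=0$, because $F(0)=0$ and $0\notin R$.

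\begin{proposition}
\label{pro:x}
If the machine halts, then $\infw{x}$ vanishes on $m\NN$ for some $m\ge1$. Otherwise $\infw{x}$ has no constant arithmetic subsequence. Moreover, one can compute a substitution $\tau$ with fixed point $\infw{w}$, and a coding $\pi$, such that $\infw{x}=\pi(\infw{w})$, every letter occurs in $\infw{w}$, and every image of a letter under $\tau$ has length at least $2$ and begins with $\infw{w}[0]$.
\end{proposition}

\begin{proof}
The first assertion is Lemma~\ref{lem:halts}. If the machine does not halt, Lemma~\ref{lem:runs} shows that $\infw{x}$ vanishes on no progression. It is not equal to $1$ on a progression either, since it would then vanish on that progression shifted by one.

Let $\infw{y}[n]$ be the pair formed by $s(n)$ and the set $\{(\mu,q)\mid n\in R_{\mu,q}\}$. By the recursive definitions, $\infw{y}[\Lambda n+d]$ is a computable function of $\infw{y}[n]$ and $d$, and $\infw{y}[\Lambda n]=\infw{y}[0]$. So $\infw{y}$ is the fixed point of a computable substitution $\sigma$ of constant length $\Lambda$, all of whose images begin with $\infw{y}[0]$. We restrict $\sigma$ to the letters that occur in $\infw{y}$. Define a morphism $h$ by $h(\infw{y}[n])=\varepsilon_n0^{3-s(n)}$, where $\varepsilon_n=1$ if $n\in R$ and $\varepsilon_n=0$ otherwise. The image of $\infw{y}[n]$ in $h(\infw{y})$ starts at position $F(n)$, so $\infw{x}=h(\infw{y})$.

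We now split the letters, as is customary. Put $\tilde h(c)=(c,1)\cdots(c,|h(c)|)$ and $\infw{w}=\tilde h(\infw{y})$, and let $\pi(c,i)$ be the $i$th letter of $h(c)$. Then $\infw{x}=\pi(\infw{w})$. Since $|h(c)|\le5\le\Lambda$, we can factor $\sigma(c)=u_{c,1}\cdots u_{c,|h(c)|}$ into nonempty words. Define $\tau(c,i)=\tilde h(\sigma(u_{c,i}))$. Then $\tau\circ\tilde h=\tilde h\circ\sigma^2$, so $\tau(\infw{w})=\infw{w}$. Each word $\tau(c,i)$ begins with $\tilde h(\infw{y}[0])$, which has length at least $3$.
\end{proof}

The coding can be removed by interleaving $\infw{x}$ with $\infw{w}$. This gives the main result.

\begin{theorem}
\label{thm:undec}
It is undecidable whether the fixed point of a given primitive substitution has a constant arithmetic subsequence. It is also undecidable whether it is constant on $m\NN$ for some $m\ge1$.
\end{theorem}

\begin{proof}
Keep the notation of Proposition~\ref{pro:x}. The alphabet $A$ of $\infw{w}$ is disjoint from $\{0,1\}$. Put $\varphi(a)=\pi(a)\,a$ for $a\in A$, and
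\[
\infw{x}'=\varphi(\infw{w})=\infw{x}[0]\,\infw{w}[0]\,\infw{x}[1]\,\infw{w}[1]\cdots .
\]
Write $\tau(a)=\infw{w}[0]\,t_a$, where $t_a$ is nonempty, and define
\[
\tau'(0)=\tau'(1)=\varphi(\infw{w}[0])=0\,\infw{w}[0],\qquad \tau'(a)=\varphi(t_a)\quad(a\in A).
\]
Then $\tau'\circ\varphi=\varphi\circ\tau$. So $\infw{x}'$ is fixed by the non-erasing substitution $\tau'$, and $\infw{x}'=\tau'^{\,\omega}(0)$. Every letter occurs in $\infw{x}'$; for the letter $1$, note that $R\ne\emptyset$ by (E). The image of every letter under $\tau'$ begins with $0$ or $1$, so its image under $\tau'^{\,j+2}$ begins with $\tau'^{\,j}(0)$. Hence $\tau'$ is primitive.

If the machine halts, then $\infw{x}$ vanishes on some $m\NN$, and $\infw{x}'$ vanishes on $2m\NN$. Conversely, suppose that $\infw{x}'$ is constant on a progression. We may assume that its difference is even. Then $\infw{x}$ or $\infw{w}$ is constant on a progression. In both cases $\infw{x}=\pi(\infw{w})$ is, and so the machine halts. Thus each of the two properties of $\infw{x}'$ is equivalent to halting.
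\end{proof}

\begin{remark}
For a given difference $m$, the problem is decidable~\cite{DG}. Consequently, no computable function of a primitive substitution bounds the least difference of a constant arithmetic subsequence of its fixed point, when there is one.
\end{remark}

\subsection{Application to abelian periodicity}

By Theorem~\ref{thm:abelian}, abelian periodicity is decidable for the sequence $\infw{x}'$. A coding is enough to change this.

\begin{theorem}
\label{thm:undec-ab}
Given a primitive substitution and a coding into $\{0,1\}$, it is undecidable whether the coded fixed point is abelian periodic. The same holds for pure abelian periodicity.
\end{theorem}

\begin{proof}
We build a sequence whose discrepancy reproduces $\infw{x}$ on both the even and the odd positions. Put
\[
\infw{v}[2n]=1-\infw{x}[n]-\infw{x}[n+2],\qquad \infw{v}[2n+1]=\infw{x}[n+1]+\infw{x}[n+2].
\]
These values lie in $\{0,1\}$, since the occurrences of $1$ in $\infw{x}$ are at distance at least $3$. The word $\infw{x}'\interv{i}{i+5}$ determines the parity of $i$ and the letters of $\infw{x}$ that define $\infw{v}[i]$. So $\infw{v}$ is a coding of $B_5(\infw{x}')$, which is the fixed point of the primitive substitution $\tau'_5$.

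Let $H(i)=2\,|\infw{v}\interv{0}{i}|_1-i$. Starting from $H(0)=0=2\infw{x}[0]$, an induction gives
\[
H(2n)=2\infw{x}[n],\qquad H(2n+1)=1-2\infw{x}[n+2].
\]
So the discrepancy of $\infw{v}$ for $f=(\frac12,\frac12)$, which is $\frac12(-H,H)$, is bounded. By Lemma~\ref{lem:link}, $\infw{v}$ is abelian periodic with preperiod $r$ and period $m$ if and only if $H$ is constant on $r+m\NN$.

If the machine halts, then $\infw{x}$ vanishes on some $m\NN$. So $H$ vanishes on $2m\NN$, and $\infw{v}$ is purely abelian periodic. Conversely, if $\infw{v}$ is abelian periodic, then $H$ is constant on a progression of even difference. Then $\infw{x}$ has a constant arithmetic subsequence, and the machine halts by Proposition~\ref{pro:x}.
\end{proof}

\section{Open problems and questions}
\label{sec:open}

The construction of Section~\ref{sec:negative} needs the two expanding roots $B$ and $\Lambda$, while Theorem~\ref{thm:automatic} covers a single integer root. Pisot numeration systems lie between these cases.

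\begin{question}
Is the existence of a constant arithmetic subsequence decidable for the sequences that are automatic in the Dumont--Thomas numeration system of a Pisot substitution, without any recurrence assumption?
\end{question}

In Theorem~\ref{thm:undec}, the alphabet of the substitution grows with the machine.

\begin{question}
Does Theorem~\ref{thm:undec} remain true for substitutions over a fixed alphabet? Is the problem decidable for binary substitutions?
\end{question}

\end{document}
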